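\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Assortment optimisation and pricing in polynomial time]{Assortment optimisation and pricing in polynomial time: The exact optimality of revenue-ordered assortments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
A revenue-ordered assortment offers every product whose revenue reaches some threshold. Berbeglia and Joret proved three approximation guarantees for this strategy under regular choice models, among them $1/k$ and $1/(1+\ln(r_k/r_1))$ when the revenues are $r_1<\dots<r_k$, and showed that the strategy does no better in the worst case. In this paper we extend their tightness theorem to all efficient algorithms: unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm improves any of the three guarantees by a factor $1+\epsilon$. In fact, we determine the exact threshold of approximability for every fixed list of revenues. Earlier hardness results matched the guarantees only up to an $\epsilon$ in the exponent.

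We also study the two pricing problems that Berbeglia and Joret related to assortments. For unit demand envy-free pricing with $m$ consumers, the threshold is $(1+o(1))/\ln m$. For the Stackelberg minimum spanning tree problem with $b$ priceable edges, we rule out a ratio of $1/(\ln b)^{1/2-\epsilon}$, and thus every constant ratio, unless 3SAT can be solved in time $2^{O(n^{1-\gamma})}$ for some $\gamma>0$.
\end{abstract}

\maketitle

\section{Introduction}

A firm that adds a cheap product to its range wins some new customers, and loses money on those who would otherwise have bought something more expensive. Finding the range that best balances these two effects is the \emph{assortment problem}, one of the basic problems of revenue management. Its difficulty depends on the \emph{discrete choice model} that describes how consumers substitute between products.

The \emph{revenue-ordered assortments} strategy ignores the details of this model. For each revenue level it evaluates the set of all products at or above that level, and it keeps the best of these sets. This is optimal under the multinomial logit model \cite{TvR}. Berbeglia and Joret \cite{BJ} analysed the strategy under all \emph{regular} models, a class containing every random utility model. If the distinct revenues are $r_1<\dots<r_k$ and $r_0:=0$, they showed that it earns at least the following fractions of the optimum:
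\begin{enumerate}[(A)]
\item $1/k$;
\item $1/W\geq 1/(1+\ln\rho)$, where $W:=\sum_{i=1}^k (r_i-r_{i-1})/r_i$ and $\rho:=r_k/r_1$;
\item $1/(1+\ln\nu)$, where $\nu$ is a ratio of purchase probabilities in an optimal assortment (see Section~\ref{sec:problem}).
\end{enumerate}
They also proved that their analysis is tight. Their tight instances are easy to solve by other means, however. This leaves open how much a firm that knows its consumers' preferences could gain from a more elaborate algorithm.

\subsection{Contributions}

Our main result is that, in the worst case, it gains nothing. For every fixed list of at least two rational revenues and every $\epsilon>0$, it is NP-hard to achieve a ratio of $(1+\epsilon)/W$ (Theorem~\ref{thm:main}). For example, when all revenues are $1$ or $2$, revenue-ordered assortments guarantee $2/3$ of the optimum, and guaranteeing $2/3+\epsilon$ is NP-hard. Moreover, none of (A), (B) and (C) can be multiplied by $1+\epsilon$, whatever polynomial-time algorithm is used (Corollary~\ref{cor:ABC}). This strengthens the tightness theorem \cite[Theorem~3.4]{BJ} from one heuristic to all efficient algorithms, with no loss in the constants. It holds already when the choice model is an explicit list of rankings.

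The same reduction applies to Mixed Multinomial Logit models and to the envy-free pricing problems $UDP_{min}$ and $UDP_{rank}$. In particular, the ratio $1/(1+\ln m)$ of uniform pricing for $m$ consumers is optimal, including its leading constant, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:udp}).

The Stackelberg minimum spanning tree problem, which is the other pricing problem in \cite{BJ}, needs a different construction. Cardinal et al.\ \cite{CDF} asked whether it has a constant-factor approximation algorithm. We show that it has none, unless 3SAT with $n$ clauses can be solved in time $2^{O(n^{1-\gamma})}$ for some $\gamma>0$. Under this assumption one cannot do substantially better than the square root of the guarantee of uniform pricing (Theorem~\ref{thm:mst}).

\subsection{Related literature}

The work closest to our main result is that of Aouad, Farias, Levi and Segev \cite{AFLS}. They proved that, for distributions over rankings, ratios of $\Omega(1/k^{1-\epsilon})$ and $\Omega(1/\log^{1-\epsilon}\rho)$ are NP-hard to achieve, and that the problem is APX-hard with two revenues. (The first bound holds even with the number of products in place of $k$.) Thus they already showed that (A) and (B) have the right exponents. Their results leave room for ratios such as $(\log k)/k$ or $(\log\log\rho)/\log\rho$, and do not locate the threshold for any fixed list of revenues. On the positive side, Berbeglia, Flores and Gallego \cite{BFG} extended guarantees of \cite{BJ} to a stronger, personalised benchmark.

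The logarithmic guarantee of uniform pricing is due to Aggarwal et al.\ \cite{AFMZ} and Guruswami et al.\ \cite{GHK}. Briest and Krysta \cite{BK} and Briest \cite{Briest} proved hardness within a small power of the logarithm, under various assumptions. Chalermsook, Chuzhoy, Kannan and Khanna \cite{CCKK} excluded a ratio of $1/\log^{1-\epsilon}(m+n)$ for $UDP_{min}$ with $n$ items, unless NP has quasi-polynomial algorithms. As far as we know, this was the best bound in terms of $m$. Chalermsook, Laekhanukit and Nanongkai \cite{CLN} obtained nearly tight bounds in terms of $n$ and of the size of the consumers' sets, and listed Stackelberg spanning tree pricing among the problems that seemed beyond existing techniques. For that problem, the strongest inapproximability result we are aware of is APX-hardness \cite{CDF}; see \cite{BGLP} for special cases.

We borrow several ideas. Classes of consumers whose sizes decrease as their valuations increase are standard in this area \cite{AFLS,BJ,Briest,CCKK}. Lemma~\ref{lem:gadget} combines pairwise independent sampling with the usual list decoding of Label Cover, as in the hardness of Min-Rep \cite{Kortsarz}, and its statement is in the spirit of red-blue set cover \cite{CDKM}. The graph of partial assignments in Lemma~\ref{lem:sparse} follows \cite{AIM} and Dinur and Manurangsi \cite{DM}. The latter prove a similar bound for vertex sets having one assignment per group; we need all vertex sets, and argue differently. The lines in Lemma~\ref{lem:spread} are those behind Wenger's graphs \cite{Wenger}.

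\section{The assortment problem}\label{sec:problem}

We use the notation of \cite{BJ}. There is a finite set $\mathcal{C}$ of products, with revenues $r:\mathcal{C}\to\mathbb{R}_{>0}$. When $S\subseteq\mathcal{C}$ is offered, a consumer chooses $x\in S\cup\{0\}$ with probability $\mathcal{P}(x,S)$, where $0$ means buying nothing. The model is \emph{regular} if $\mathcal{P}(x,S)\geq\mathcal{P}(x,S')$ whenever $S\subseteq S'$ and $x\in S\cup\{0\}$. The goal is to maximise $\sum_{x\in S}\mathcal{P}(x,S)r(x)$. An algorithm has \emph{ratio} $\alpha$ if it always earns at least $\alpha$ times the maximum $\OPT$. In bound (C), $\nu$ is the probability of a sale under an optimal assortment, divided by the probability of a sale at the highest revenue at which that assortment sells.

A \emph{ranking instance} is given by a list of $m$ consumers, each with a linear order on $\mathcal{C}\cup\{0\}$. One of them is drawn uniformly and takes her first option in $S\cup\{0\}$. This is a random utility model, so it is regular. All its choice probabilities are multiples of $1/m$. Hence $\nu\leq m$, and revenue-ordered assortments have ratio at least $1/(1+\ln m)$.

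It is convenient to treat a pricing problem at the same time. In $UDP_{min}$, each of $m$ consumers has a set of items and a valuation. The seller gives each item a positive price. Every consumer then pays the lowest price in her set if it does not exceed her valuation, and pays nothing otherwise. The seller maximises the total payment.

Our reduction starts from \emph{Label Cover}. An instance consists of a bipartite multigraph with edge set $E$, an alphabet $\Sigma$, and a relation $\pi_e\subseteq\Sigma^2$ for each edge $e$. A labelling $\sigma$ of the vertices satisfies $e=uv$ if $(\sigma(u),\sigma(v))\in\pi_e$. The \emph{value} is the largest fraction of edges that one labelling satisfies. We use the following theorem, which builds on \cite{MR}.

\begin{theorem}[Dinur and Steurer \cite{DS}]\label{thm:LC}
For every constant $c>0$ it is NP-hard to decide whether a Label Cover instance of size $n$, with $|\Sigma|\leq n$, has value $1$ or value at most $1/(\log n)^c$.
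\end{theorem}

(Allowing edge weights that sum to $1$ makes no difference: replacing an edge of weight $w$ by $\lfloor 2w|E|\rfloor$ parallel edges preserves value $1$ and at most doubles the value.)

\section{Optimality of revenue-ordered assortments}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$ and suppose that $\mathrm{P}\neq\mathrm{NP}$.
\begin{enumerate}[(a)]
\item Fix rationals $0<r_1<\dots<r_k$ with $k\geq2$. No polynomial-time algorithm has ratio $(1+\epsilon)/W$ on ranking instances with these revenues.
\item No polynomial-time algorithm has ratio $(1+\epsilon)/\ln m$ on ranking instances, even if this is required only when $m$ is sufficiently large and $\rho\leq m$.
\end{enumerate}
\end{theorem}

We first build two families of sets. The sets $A_\omega$ will be used to serve a class of consumers, and the sets $D_\omega$ will divert richer consumers to the same cheap products. The difficulty for the seller is to meet the former while avoiding the latter. Throughout, probabilities refer to a uniformly random $\omega\in\Omega$.

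\begin{lemma}\label{lem:gadget}
Given a Label Cover instance and a rational $\delta\in(0,1)$, one can construct finite sets $X$ and $\Omega$ with $|X|\leq|\Omega|$, and sets $A_\omega,D_\omega\subseteq X$ for $\omega\in\Omega$, with the following properties.
\begin{enumerate}[(i)]
\item If the value is $1$, then some $T\subseteq X$ meets every $A_\omega$ and satisfies $\Pr[T\cap D_\omega\neq\emptyset]\leq\delta$.
\item If the value is at most $\delta^7/32$, then every $T\subseteq X$ with $\Pr[T\cap A_\omega\neq\emptyset]\geq\delta$ satisfies $\Pr[T\cap D_\omega\neq\emptyset]\geq1-\delta$.
\end{enumerate}
The running time is polynomial in the input size and $1/\delta$.
\end{lemma}

\begin{proof}
Let $X:=\{(e,a,b):e\in E,\ (a,b)\in\pi_e\}$. If $e=uv$, we say that $(e,a,b)$ \emph{gives} label $a$ to $u$ and label $b$ to $v$. For $T\subseteq X$, let $L_v(T)$ be the set of labels given to $v$ by members of $T$. A \emph{token} is a triple $(f,v,a)$, where $f\in E$, $v$ is an end of $f$, and $a\in\Sigma$. Let $\Lambda(T)$ be the set of tokens $(f,v,a)$ with $a\in L_v(T)$. Then $\Lambda(T)=\bigcup_{x\in T}\Lambda(\{x\})$ and
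\begin{equation}\label{eq:tokens}
|\Lambda(T)|=\sum_{uv\in E}\bigl(|L_u(T)|+|L_v(T)|\bigr).
\end{equation}

Let $P$ be the least prime with $P\geq2|E||\Sigma|/\delta$, and identify the tokens with distinct elements of $\F_P$. Fix $I\subseteq\F_P$ of size $\lfloor\delta P/(2|E|)\rfloor$. Its density $\theta:=|I|/P$ satisfies
\[
\frac{\delta}{4|E|}\leq\theta\leq\frac{\delta}{2|E|}.
\]
Let $\Omega:=E\times\F_P^2$. For $\omega=(e,\alpha,\beta)$, let $Z_\omega$ be the set of tokens $z$ with $\alpha z+\beta\in I$. The events $z\in Z_\omega$ have probability $\theta$ and are pairwise independent. Define
\[
A_\omega:=\{(e,a,b):(a,b)\in\pi_e\},\qquad
D_\omega:=\{x\in X:\Lambda(\{x\})\cap Z_\omega\neq\emptyset\}.
\]
Thus $T$ meets $D_\omega$ if and only if $\Lambda(T)$ meets $Z_\omega$.

For (i), take a labelling $\sigma$ satisfying all edges, and let $T$ consist of the triples $(e,\sigma(u),\sigma(v))$ with $e=uv\in E$. This set meets every $A_\omega$. As $|\Lambda(T)|=2|E|$, it meets $D_\omega$ with probability at most $2|E|\theta\leq\delta$.

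For (ii), suppose that at least $\delta|E|$ edges occur in triples of $T$. We claim that $|\Lambda(T)|\geq4|E|/\delta^2$. Otherwise, by \eqref{eq:tokens}, fewer than $\delta|E|/2$ edges $uv$ have $|L_u(T)|+|L_v(T)|>8/\delta^3$. So more than $\delta|E|/2$ edges occur in $T$ and have $|L_u(T)|\,|L_v(T)|\leq16/\delta^6$. Label each vertex $v$ independently and uniformly from $L_v(T)$, or arbitrarily if this set is empty. Each of these edges is satisfied with probability at least $\delta^6/16$. The value therefore exceeds $\delta^7/32$, a contradiction.

By the claim, $Y:=|\Lambda(T)\cap Z_\omega|$ has mean at least $1/\delta$. Its variance is at most its mean, by pairwise independence. Chebyshev's inequality gives $\Pr[Y=0]\leq1/\E Y\leq\delta$.
\end{proof}

Next we stack $k$ copies of this set system, one for each revenue. Let $M$ be a positive integer such that all the numbers $M/r_i$ are integers, and put
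\[
w_i:=\frac{M}{r_i}-\frac{M}{r_{i+1}}\quad(i<k),\qquad w_k:=\frac{M}{r_k}.
\]
These are positive integers, and
\begin{equation}\label{eq:weights}
\sum_{i=j}^k w_i=\frac{M}{r_j},\qquad \sum_{i=1}^k w_ir_i=MW.
\end{equation}
We define a $UDP_{min}$ instance with item set $X\times[k]$, and call $X\times\{j\}$ its $j$th \emph{layer}. For each $i\in[k]$ and $\omega\in\Omega$ there are $w_i$ consumers with valuation $r_i$ and set
\[
B_{i,\omega}:=(A_\omega\times\{i\})\cup(D_\omega\times[i-1]).
\]
The number of consumers is $m=M|\Omega|/r_1$. A price assignment is \emph{layered} if, for every $j$, each item in layer $j$ has price $r_j$ or $2r_k$.

\begin{lemma}\label{lem:gap}
If the Label Cover instance has value $1$, then some layered price assignment earns at least $(1-\delta)W\cdot mr_1$. If it has value at most $\delta^7/32$, then every price assignment earns at most $(1+\delta W)\cdot mr_1$.
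\end{lemma}

\begin{proof}
In the first case, take $T$ from Lemma~\ref{lem:gadget}(i). Price $(x,j)$ at $r_j$ if $x\in T$ and at $2r_k$ otherwise. When $T\cap D_\omega=\emptyset$, the lowest price in $B_{i,\omega}$ is exactly $r_i$. By \eqref{eq:weights}, the revenue is at least $(1-\delta)|\Omega|MW$, as required.

In the second case, let $p$ be any price assignment. For $j\leq i$, let $F_i(j)$ be the probability that $B_{i,\omega}$ contains an item of price at most $r_j$. We claim that
\begin{equation}\label{eq:dominate}
F_i(j)\geq F_j(j)-\delta\qquad\text{for all }j<i.
\end{equation}
To see this, let $T:=\{x:p(x,j)\leq r_j\}$. If $T$ meets $A_\omega$ with probability at least $\delta$, then $F_i(j)\geq1-\delta$ by Lemma~\ref{lem:gadget}(ii), because $D_\omega\times\{j\}\subseteq B_{i,\omega}$. If not, then with probability at least $F_j(j)-\delta$ the set $D_\omega\times[j-1]$ contains an item of price at most $r_j$, and this set also lies in $B_{i,\omega}$. This proves \eqref{eq:dominate}.

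A consumer with valuation $r_i$ whose cheapest item has price $y$ pays at most
\[
r_i\,\mathbf{1}[y\leq r_i]-\sum_{j<i}(r_{j+1}-r_j)\,\mathbf{1}[y\leq r_j].
\]
Indeed, this expression is $0$ if $y>r_i$, and is the least $r_j\geq y$ otherwise. Summing over consumers and using \eqref{eq:dominate}, the revenue divided by $|\Omega|$ is at most
\begin{multline*}
\sum_{i=1}^k w_i\Bigl(r_iF_i(i)-\sum_{j<i}(r_{j+1}-r_j)(F_j(j)-\delta)\Bigr)\\
\leq w_kr_kF_k(k)+\sum_{j<k}F_j(j)\Bigl(w_jr_j-(r_{j+1}-r_j)\sum_{i>j}w_i\Bigr)+\delta\sum_{i=1}^k w_ir_i.
\end{multline*}
For $j<k$ we have $w_jr_j=(r_{j+1}-r_j)M/r_{j+1}$, so the middle sum vanishes by \eqref{eq:weights}. What remains is at most $M+\delta MW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{C}:=X\times[k]$ and $r(x,j):=r_j$. A consumer with set $B_{i,\omega}$ ranks its members first, in non-decreasing order of layer, then the option $0$, and then all other products. To an assortment $S$ we associate the layered price assignment in which exactly the items outside $S$ have price $2r_k$. This is a bijection that preserves each consumer's payment. By Lemma~\ref{lem:gap}, the ranking instance satisfies
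\begin{equation}\label{eq:gap}
\OPT\geq(1-\delta)Wr_1\qquad\text{or}\qquad\OPT\leq(1+\delta W)r_1,
\end{equation}
according as the Label Cover value is $1$ or at most $\delta^7/32$. Revenues can be evaluated in polynomial time. So any algorithm whose ratio exceeds
\begin{equation}\label{eq:ratio}
\frac{1+\delta W}{1-\delta}\cdot\frac1W
\end{equation}
distinguishes the two cases.

For (a), the numbers $k$, $M$ and $W$ are constants. Choose a constant $\delta$ for which \eqref{eq:ratio} is less than $(1+\epsilon)/W$, and apply Theorem~\ref{thm:LC}.

For (b), apply Theorem~\ref{thm:LC} with $c=15$ and let $\delta:=1/\lceil\log n\rceil^2$. For large $n$ we have $1/(\log n)^{15}\leq\delta^7/32$. Fix an integer $a>1/\epsilon$, and put
\[
k:=(n|\Omega|)^a,\qquad r_i:=\frac{1}{k+1-i},\qquad M:=1.
\]
Every $w_i$ equals $1$. Thus $m=k|\Omega|\leq k^{1+1/a}$, the construction takes polynomial time, and $\rho=k\leq m$. Furthermore,
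\[
W=1+\frac12+\dots+\frac1k\geq\ln k\geq\frac{\ln m}{1+1/a},
\]
and $\delta W=O(1/\log n)$. Hence \eqref{eq:ratio} is at most $(1+1/a+o(1))/\ln m$, which is less than $(1+\epsilon)/\ln m$ for large $n$.
\end{proof}

We can now return to the three bounds of the introduction.

\begin{corollary}\label{cor:ABC}
Let $\epsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm achieves any of the following ratios on ranking instances:
\begin{enumerate}[(A)]
\item $(1+\epsilon)/k$ when there are $k$ distinct revenues, for any fixed $k\geq2$;
\item $(1+\epsilon)/(1+\ln\rho_0)$ when $\rho\leq\rho_0$, for any fixed $\rho_0>1$;
\item $\min\{1,(1+\epsilon)/(1+\ln\nu)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $r_i=K^i$ and $K\to\infty$, then $W\to k$. If the $r_i$ form a finer and finer rational mesh of $[1,\rho_0]$, then $W\to1+\int_1^{\rho_0}dt/t=1+\ln\rho_0$. So (A) and (B) follow from Theorem~\ref{thm:main}(a), applied with a smaller $\epsilon$. Since $\nu\leq m$, the ratio in (C) is at least $(1+\epsilon/2)/\ln m$ for large $m$, and Theorem~\ref{thm:main}(b) applies.
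\end{proof}

\section{Applications}

\subsection{Mixed Multinomial Logit}

In a multinomial logit model, each option has a positive weight and is chosen from $S\cup\{0\}$ with probability proportional to that weight. We consider finite mixtures of such models, with rational weights given explicitly. They are regular, so the guarantee $1/W$ holds for them.

\begin{corollary}
Theorem~\ref{thm:main}(a), and parts (A) and (B) of Corollary~\ref{cor:ABC}, also hold for Mixed Multinomial Logit models.
\end{corollary}

\begin{proof}
Let $K:=\lceil\rho/\delta\rceil$. Replace each consumer in the proof of Theorem~\ref{thm:main} by the logit model that gives weight $K^{-i}$ to her $i$th option. These weights have polynomially many bits. She now takes her first available option with probability at least $1-1/K$. The revenue of every assortment therefore changes by at most $r_k/K\leq\delta r_1$. The quotient of the two bounds in \eqref{eq:gap} still tends to $W$ as $\delta\to0$.
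\end{proof}

\subsection{Envy-free pricing}

In $UDP_{rank}$, each consumer has a ranking of the items and a non-negative valuation for each of them. She buys the first item whose price does not exceed her valuation for it. Giving all items one well-chosen price has ratio $1/(1+\ln m)$ for both $UDP_{min}$ and $UDP_{rank}$ \cite{AFMZ}. It has ratio $1/W$ for $UDP_{min}$ with valuations $r_1,\dots,r_k$ \cite{BJ}. We show that both ratios are optimal.

\begin{theorem}\label{thm:udp}
Let $\epsilon>0$. It is NP-hard to approximate $UDP_{min}$ or $UDP_{rank}$ with ratio $(1+\epsilon)/\ln m$, even when $m$ is large and there are at most $m$ items. For fixed rational valuations $0<r_1<\dots<r_k$ with $k\geq2$, it is NP-hard to approximate $UDP_{min}$ with ratio $(1+\epsilon)/W$.
\end{theorem}

\begin{proof}
For $UDP_{min}$, use Lemma~\ref{lem:gap} with the parameters from the proof of Theorem~\ref{thm:main}. With those of part (b), there are $k|X|\leq k|\Omega|=m$ items.

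For $UDP_{rank}$, let the consumers rank the items as in that proof. A consumer with set $B_{i,\omega}$ values $(x,j)$ at $r_j$ if it belongs to this set, and at $0$ otherwise. Given prices $p$, let $p'(x,j):=r_j$ if $p(x,j)\leq r_j$, and $p'(x,j):=2r_k$ otherwise. Passing to $p'$ changes no purchase and lowers no payment. So some optimal price assignment is layered. Layered assignments earn the same revenue in the two pricing problems, and Lemma~\ref{lem:gap} gives the same gap.
\end{proof}

\section{Stackelberg pricing}\label{sec:mst}

In the \emph{Stackelberg minimum spanning tree problem}, we are given a simple graph with red and blue edges. The red edges have fixed positive costs and contain a spanning tree. The seller prices the blue edges. A customer then builds a minimum spanning tree with the greedy algorithm, preferring blue edges in ties, and pays the seller for the blue edges in it.

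Suppose that there are $b$ blue edges and $k$ distinct red costs, and let $\rho$ be the ratio of the extreme red costs. Uniform pricing has ratio $1/\min\{k,1+\ln\rho,1+\ln b\}$ \cite{CDF}, and this is a special case of (A)--(C) \cite{BJ}. To cover all three parameters at once, put $\lambda:=\max\{k,\ln\rho,\ln b\}$.

\begin{theorem}\label{thm:mst}
Let $0<\epsilon<1/2$. Suppose that a polynomial-time algorithm for the Stackelberg minimum spanning tree problem has ratio $1/\lambda^{1/2-\epsilon}$ whenever $\lambda$ is sufficiently large. Then, for some $\gamma>0$, the satisfiability of 3-CNF formulas with $n$ clauses can be decided in deterministic time $2^{O(n^{1-\gamma})}$.
\end{theorem}

The conclusion is much stronger than a running time of $2^{o(n)}$, so the hardness does not rest on the Exponential Time Hypothesis. See \cite{SH} for the status of that hypothesis and for weaker substitutes.

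The proof passes through a partition problem. Let $G$ be a simple graph whose edges have colours in $[q]$, where $q\geq2$. For $K\subseteq V(G)$, let $\col(K)$ be the number of colours on edges with both ends in $K$. Let $\val(G)$ be the maximum of $\sum_{K\in\Pi}\col(K)$ over all families $\Pi$ of disjoint vertex sets. We call $G$ \emph{$d$-sparse} if $\col(K)\leq d|K|$ for all $K$; in this case $\val(G)\leq d|V(G)|$. We begin by expressing $\val(G)$ as a revenue.

\begin{lemma}\label{lem:tree}
Let $G$ have $N$ vertices. In time polynomial in $Nq^q$ one can construct a Stackelberg instance with at most $2Nq^q$ vertices and red costs $q^{-1},\dots,q^{-q}$, whose optimal revenue satisfies
\[
\val(G)\leq\OPT\leq\val(G)+4N.
\]
\end{lemma}

\begin{proof}
The vertices are the pairs $(v,w)$, where $v\in V(G)$ and $w$ is a word over $[q]$ of length $|w|\leq q$. We say that $(v,w')$ is \emph{below} $w$ if $w$ is a prefix of $w'$, possibly equal to it. Orient the edges of $G$ arbitrarily. For each word $w$ with $|w|<q$ and each $c\in[q]$, add
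\begin{itemize}
\item a red edge of cost $q^{-|w|-1}$ between $(v,wc)$ and $(v,w)$, for every $v\in V(G)$;
\item a blue edge between $(u,wc)$ and $(v,w)$, for every arc $(u,v)$ of colour $c$. We call it a \emph{copy} of that arc.
\end{itemize}
Finally, join the $N$ vertices whose word is empty by a path of red edges of cost $q^{-1}$. The graph is simple and its red edges form a spanning tree.

For the lower bound, let $\Pi$ attain $\val(G)$. In each $K\in\Pi$ select one arc of every colour occurring in $K$. Price each copy $(u,wc)(v,w)$ of a selected arc at $q^{-|w|-1}$, and all other blue edges at $1$. Consider such a copy, with $u,v\in K$, and the set of vertices below $wc$ whose first coordinate is in $K$. The copy is the only blue edge of price less than $1$ that leaves this set. All red edges leaving it cost $q^{-|w|-1}$. So the copy is the first edge of this cut examined by the customer, and she buys it. The revenue is at least $\sum_{j=1}^q q^{j-1}\val(G)q^{-j}=\val(G)$.

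For the upper bound, fix any prices. No edge priced above $q^{-1}$ is bought. For $1\leq j<q$, let $F_j$ be the set of blue edges bought at a price in $(q^{-j-1},q^{-j}]$, and let $F_q$ be the set of those bought at a price at most $q^{-q}$. For a word $w$, consider the arcs of $G$ having a copy in $\bigcup_{i>|w|}F_i$ with both ends below $w$. Let $\Pi_w$ be the partition of $V(G)$ into the connected components formed by these arcs, ignoring orientations, and let $z_w:=|\Pi_w|$. Note that $\Pi_{wc}$ refines $\Pi_w$.

Fix $j\in[q]$. For a word $y$ of length $j$ and a part $K\in\Pi_y$, the vertices below $y$ with first coordinate in $K$ form a \emph{block}. The vertices in no block are those whose word is shorter than $j$. We call them \emph{shallow}; there are at most $2Nq^{j-1}$ of them. Each block is connected by edges that the customer examines before all edges of $F_j$. Hence $F_j$ remains a forest when every block is contracted to a single node. We count its edges in two groups. In what follows, $w$ ranges over the words of length $j-1$.

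An edge of $F_j$ with no shallow end has both ends below some $wc$. It is then a copy of an arc inside a part of $\Pi_w$. For fixed $w$ and $c$, these edges thus form a forest on $z_{wc}$ blocks with at least $z_w$ components. There are at most $z_{wc}-z_w$ of them.

The edges of $F_j$ with a shallow end also form a forest, so their number is at most the number of shallow vertices and blocks that they touch. If such an edge touches the block of $K\in\Pi_{wc}$, then it has the form $(u,wc)(v,w)$ with $u\in K$. By the definition of $\Pi_w$, the part of $\Pi_w$ containing $K$ then contains the arc $(u,v)$, which has colour $c$. Let $a_{w,c}$ be the number of parts of $\Pi_w$ containing an arc of colour $c$. Each of the other $z_w-a_{w,c}$ parts contains a part of $\Pi_{wc}$. So at most $a_{w,c}+z_{wc}-z_w$ blocks below $wc$ are touched.

Now $\sum_c a_{w,c}=\sum_{K\in\Pi_w}\col(K)\leq\val(G)$. Adding up the two groups gives
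\[
|F_j|\leq q^{j-1}\bigl(2N+\val(G)\bigr)+2\sum_{w,c}(z_{wc}-z_w).
\]
Let $\bar z_j\in[1,N]$ be the average of $z_y$ over words $y$ of length $j$. The revenue is at most
\[
\sum_{j=1}^q q^{-j}|F_j|\leq\sum_{j=1}^q\Bigl(\frac{2N+\val(G)}{q}+2(\bar z_j-\bar z_{j-1})\Bigr)\leq\val(G)+4N.\qedhere
\]
\end{proof}

Lemma~\ref{lem:tree} is useful only if $\val(G)$ can be much larger than $N$. The next lemma arranges this. It turns one small set with many colours into many disjoint ones, while nearly preserving sparsity.

\begin{lemma}\label{lem:spread}
Let $H$ be a simple graph with edge colours in $[q]$, and let $h:=\lceil\log_2q\rceil$. One can construct such a graph $G$ with $N\leq(2|V(H)|)^{2h}$ vertices, in time polynomial in $N$, so that:
\begin{enumerate}[(i)]
\item if $Q\subseteq V(H)$ has $\col(Q)=q$, then $\val(G)\geq Nq/(8|Q|)$;
\item if $H$ is $d$-sparse and $d\geq1$, then $G$ is $4hd$-sparse.
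\end{enumerate}
\end{lemma}

\begin{proof}
Take a prime $p$ with $|V(H)|\leq p\leq2|V(H)|$. Adding isolated vertices, we may assume that $V(H)=\F_p$. Let $V(G):=\F_p^{2h}$. A \emph{line of slope} $a\in\F_p$ is a translate of $\F_p\cdot(1,a,\dots,a^{2h-1})$. There are $N$ lines. Any $2h$ or fewer of the direction vectors are linearly independent, by the Vandermonde determinant. In particular, two lines share at most one point. On each line of slope $a$ we place a copy of $H$, in which the point $z$ represents the vertex $z_1+a$. Let $G$ be the union of these copies.

For (i), each line carries a copy of $Q$, and each point lies in exactly $|Q|$ such copies. Choose each line independently with probability $1/(4|Q|)$. From each chosen copy of $Q$, delete the points that lie in another chosen copy. The remaining sets are disjoint. Given that a copy is chosen, each of its edges loses an end with probability at most $2(|Q|-1)/(4|Q|)\leq1/2$. So the copy keeps at least $q/2$ colours in expectation, and (i) follows.

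For (ii), it suffices to consider sets $K$ with $|K|<q$. Call a line \emph{rich} for $K$ if it contains at least two points of $K$. We claim that every nonempty such $K$ has a point on fewer than $2h$ rich lines. Suppose not. Starting from a fixed point, walk $h$ steps in $K$, each time moving to a different point along a line whose slope has not yet been used. At least $2h(2h-1)\cdots(h+1)$ sequences of slopes arise, and hence at least $\binom{2h}{h}\geq2^h\geq q$ sets of slopes. By linear independence, walks with different sets of slopes end at different points. This contradicts $|K|<q$.

Deleting the points of $K$ one by one according to the claim, we obtain $\sum_{\ell}(|\ell\cap K|-1)\leq2h|K|$, where the sum is over the lines $\ell$ rich for $K$. Therefore
\[
\col(K)\leq\sum_\ell d\,|\ell\cap K|\leq2d\sum_\ell(|\ell\cap K|-1)\leq4hd|K|.\qedhere
\]
\end{proof}

To obtain $H$ we use the quasi-linear PCP theorem, in the form stated in \cite{DM}.

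\begin{theorem}[Ben-Sasson and Sudan \cite{BS}, Dinur \cite{Dinur}]\label{thm:pcp}
There are constants $\eta,\Delta,c>0$ and a polynomial-time algorithm that maps a 3-CNF formula with $n$ clauses to a 3-CNF formula $\Phi$ with $m=O(n\log^cn)$ clauses, in which each variable occurs in at most $\Delta$ clauses. If the input is satisfiable, so is $\Phi$. Otherwise, every assignment violates at least $\eta m$ clauses of $\Phi$.
\end{theorem}

The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:sparse}
Fix a rational $\kappa\in(0,1/20)$. Let $\Phi$ be as in Theorem~\ref{thm:pcp}, with $m$ sufficiently large, and put
\[
g:=\lceil m^\kappa\rceil,\qquad s:=\lfloor m^{1/2}/g^5\rfloor,\qquad t:=gs.
\]
In deterministic time $2^{O(m/g)}$ one can construct a simple graph $H$ with edge colours in $[t]^2$ such that:
\begin{enumerate}[(i)]
\item if $\Phi$ is satisfiable, then some set $Q$ of $2t$ vertices has $\col(Q)=t^2$;
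\item if every assignment violates at least $\eta m$ clauses, then $H$ is $g^5$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
Fix a rational $\kappa$ with $0<\kappa\leq\epsilon/11$. Given a formula with $n$ clauses, apply Theorem~\ref{thm:pcp}. We may assume that $m$ is large, since otherwise we can solve $\Phi$ directly. Now apply Lemmas~\ref{lem:sparse}, \ref{lem:spread} and~\ref{lem:tree} in this order, with $q=t^2\leq m/g^8$.

We have $\ln(Nq^q)=O(m^{1-\kappa}\log m)$. Hence the Stackelberg instance satisfies $q\leq\lambda\leq m$. Building it, running the algorithm and evaluating the resulting prices take time $2^{O(m^{1-\kappa}\log m)}$, which is $2^{O(n^{1-\kappa/2})}$.

If the formula is satisfiable, then $\OPT\geq Nt/16$. If it is not, then $\OPT\leq(4hg^5+4)N\leq8hg^5N$. For large $m$ we have $h\leq g$ and $t\geq m^{1/2}/(2g^4)$. The quotient of the two bounds is then
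\[
\frac{t}{128hg^5}\geq\frac{m^{1/2}}{256g^{10}}>m^{1/2-11\kappa}\geq\lambda^{1/2-\epsilon}.
\]
So the algorithm earns more than $8hg^5N$ exactly when the formula is satisfiable.
\end{proof}

\section{Final remarks}

Together with the guarantees of Berbeglia and Joret, Theorem~\ref{thm:main} identifies the best polynomial-time ratio for the assortment problem with any given list of revenues: it is $1/W$, and revenue-ordered assortments attain it. Better guarantees must therefore use other parameters, or assumptions on consumers that go beyond random utility.

For the Stackelberg minimum spanning tree problem we have not determined the threshold. The exponent in Theorem~\ref{thm:mst} is $1/2$, whereas that of uniform pricing is $1$, and we do not know whether either is correct. We also do not know whether constant ratios can be excluded assuming only $\mathrm{P}\neq\mathrm{NP}$.

\appendix

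\section{Proof of Lemma~\ref{lem:sparse}}

The construction involves random choices. We make them deterministically by Raghavan's method of pessimistic estimators \cite{Raghavan}, in the following form.

\begin{lemma}\label{lem:derand}
Let $\xi_1,\dots,\xi_n$ be independent, each uniform on a set of size at most $L$. Consider at most $L$ sums $Y_a=\sum_i f_{a,i}(\xi_i)$, where the functions $f_{a,i}$ are given by tables of rationals in $[0,1]$. Given rationals $\mu_a\geq\max\{\E Y_a,\ln L,3\}$, one can find an outcome with $Y_a\leq4\mu_a$ for all $a$, in deterministic time polynomial in the input size and $\max_a\mu_a$.
\end{lemma}

\begin{proof}
Let $\Psi:=\sum_a8^{-\lceil\mu_a\rceil}\prod_i(1+f_{a,i}(\xi_i))$. By independence, and since $e^2<8$, we have $\E\Psi\leq\sum_a(e/8)^{\mu_a}\leq\sum_ae^{-\mu_a}\leq1$. Conditional expectations of $\Psi$ can be computed exactly from the tables. Fix the $\xi_i$ one at a time without increasing the conditional expectation. The resulting outcome has $\Psi\leq1$. As $2^x\leq1+x$ on $[0,1]$, it satisfies $2^{Y_a}\leq8^{\lceil\mu_a\rceil}$. Thus $Y_a\leq3\mu_a+3\leq4\mu_a$.
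\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We apply Lemma~\ref{lem:derand} twice with $L:=(2t)^{2t^2}$. Since $m$ is large and $t^2\leq m/g^8$, we have $\max\{\ln L,3\}\leq m/g^3$ and $\log_2(2t^2)\leq g$. The formula has at most $3m$ variables.

\medskip\noindent\textbf{Step 1: Sets of clauses.}
Each clause draws a uniform vector in $[g]^t$, and joins the set $S_i$ if the $i$th coordinate is $1$. Then $\E|S_i|=m/g$. The expected number of clauses outside $g^2$ given sets is $m(1-1/g)^{g^2}\leq m/g$. Lemma~\ref{lem:derand} yields sets $S_1,\dots,S_t$ of size at most $4m/g$ such that
\begin{equation}\label{eq:cover}
\text{any $g^2$ of the sets $S_i$ together contain all but at most $4m/g$ clauses.}
\end{equation}
We fix these sets, and let $U_i$ be the set of variables occurring in $S_i$.

\medskip\noindent\textbf{Step 2: Sets of variables.}
Each variable $x$ draws independent uniform indices $j_1(x),\dots,j_s(x)\in[t]$, and joins the set $T_j$ for every drawn index $j$. Thus $\E|T_j|\leq3ms/t=3m/g$.

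A \emph{pattern} is a bipartite graph $\Gamma$ with $[t]\times[t]$ as the vertex set on each side, subject to the following condition. Calling the first coordinate of a vertex its \emph{group}, there is at most one edge between any left group and any right group. There are $(t^2+1)^{t^2}$ patterns. Let $e(\Gamma)$ and $v(\Gamma)$ be the numbers of edges and of non-isolated vertices. We call $\Gamma$ \emph{dense} if $e(\Gamma)>g^5v(\Gamma)$.

Fix a dense pattern $\Gamma$ and a variable $x$. A left vertex is an \emph{$x$-vertex} if its group $i$ has $x\in U_i$. For $0\leq\tau\leq s$, let $\Gamma_{x,\tau}$ be the subgraph induced by the $x$-vertices and by the right vertices in the groups $j_1(x),\dots,j_\tau(x)$. For each right vertex $y$ of $\Gamma$ that is adjacent to an $x$-vertex, let $C_{x,\tau}(y)$ be a largest component of $\Gamma_{x,\tau}$ among those containing a neighbour of $y$. Ties are broken by a fixed rule. An edge $uy$ of $\Gamma$ is \emph{$(x,\tau)$-bad} if $u$ is an $x$-vertex outside $C_{x,\tau}(y)$. Let $\beta_{x,\tau}(\Gamma)$ be the fraction of the edges of $\Gamma$ that are $(x,\tau)$-bad.

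Suppose that $\tau<s$, that $uy$ is $(x,\tau)$-bad, and that $j_{\tau+1}(x)$ is the group of $y$. Then in $\Gamma_{x,\tau+1}$ the component of $u$ merges with $C_{x,\tau}(y)$, so its size at least doubles. The edges at $u$ lead to distinct groups. Hence, given the first $\tau$ indices, the component of $u$ at least doubles with probability at least $1/t$ times the number of $(x,\tau)$-bad edges at $u$. It can do so at most $\log_2(2t^2)\leq g$ times. Summing over $\tau$ and over the non-isolated $x$-vertices $u$, we find
\[
e(\Gamma)\sum_{\tau=0}^{s-1}\E\beta_{x,\tau}(\Gamma)\leq tg\,v(\Gamma).
\]
Therefore $\beta_x(\Gamma):=\min_{\tau<s}\beta_{x,\tau}(\Gamma)$ satisfies $\E\beta_x(\Gamma)\leq g^2v(\Gamma)/e(\Gamma)\leq1/g^3$.

The number $\beta_x(\Gamma)\in[0,1]$ depends only on the indices drawn by $x$, which have $t^s\leq L$ possible outcomes. By Lemma~\ref{lem:derand} we can fix all the indices so that $|T_j|\leq12m/g$ for every $j$, and
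\begin{equation}\label{eq:patterns}
\sum_x\beta_x(\Gamma)\leq12m/g^3\qquad\text{for every dense pattern }\Gamma.
\end{equation}

\medskip\noindent\textbf{Step 3: The graph.}
The left vertices of $H$ are the pairs $(i,f)$, where $f$ is an assignment to $U_i$ satisfying all clauses of $S_i$. The right vertices are the pairs $(j,f')$, where $f'$ is any assignment to $T_j$. We join $(i,f)$ to $(j,f')$ by an edge of colour $(i,j)$ if $f$ and $f'$ agree on $U_i\cap T_j$. There are at most $2t\cdot2^{12m/g}$ vertices, and the three steps take time $2^{O(m/g)}$. The $2t$ restrictions of a satisfying assignment of $\Phi$ span all $t^2$ colours, which proves (i).

\medskip\noindent\textbf{Step 4: Sparsity.}
Suppose that some set $K$ has $\col(K)>g^5|K|$. We construct an assignment violating fewer than $\eta m$ clauses. Keep one edge of each colour occurring in $K$. For each index on either side, these edges touch at most $t$ vertices with that index. Numbering those vertices, we obtain a dense pattern $\Gamma$, whose non-isolated vertices carry partial assignments.

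For each variable $x$, let $\tau(x)$ attain the minimum defining $\beta_x(\Gamma)$. Call an edge \emph{light} if it is $(x,\tau(x))$-bad for at most $24m/g^3$ variables $x$. By \eqref{eq:patterns}, at least half of the edges are light. Since $e(\Gamma)/2>g^2v(\Gamma)$, some right vertex $y$ is incident with $g^2$ light edges. Let $(i_a,f_a)$, for $a\in[g^2]$, be their left ends. The indices $i_a$ are distinct.

Whenever $C_{x,\tau(x)}(y)$ is defined, each of its vertices assigns a value to $x$. Adjacent vertices agree, so these values are all equal. Let $\sigma(x)$ be this common value, or $0$ if the component is undefined. If $x\in U_{i_a}$ and $f_a(x)\neq\sigma(x)$, then the edge from $(i_a,f_a)$ to $y$ is $(x,\tau(x))$-bad. So $f_a$ differs from $\sigma$ on at most $24m/g^3$ variables. As $f_a$ satisfies $S_{i_a}$, the assignment $\sigma$ violates at most $24\Delta m/g^3$ clauses of $S_{i_a}$. By \eqref{eq:cover}, the total number of clauses it violates is at most
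\[
\frac{4m}{g}+g^2\cdot\frac{24\Delta m}{g^3}=\frac{(4+24\Delta)m}{g},
\]
which is less than $\eta m$ for large $m$. This proves (ii).
\end{proof}

\end{document}
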